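\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\cb}{\mathrm{Cb}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lstp}{\mathrm{Lstp}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Galois groups in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
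\begin{abstract}
We construct a hyperdefinable Galois group, without additional parameters, for every almost internal type in a simple theory, prove the Galois correspondence, and show that these groups are rigid precisely when the strong canonical base property holds.
\end{abstract}
\maketitle

\section{Introduction}

A basic tool of geometric stability theory is the \emph{Galois group}, or binding group, which goes back to Zilber and in general is due to Hrushovski \cite{hr90,po}. If a type in a stable theory is internal to a family $\Sigma$ of partial types, the automorphisms fixing $\Sigma$ induce a type-definable group of permutations of its realizations, defined over the same parameters as the type. These groups are closely tied to the \emph{canonical base property} (CBP), which requires that in finite rank the type of $\cb(c/b)$ over $c$ be almost internal to the types of rank $1$. Hrushovski, Palac\'\i n and Pillay \cite{hpp} proved that if all Galois groups are rigid, then the CBP holds in a strong form, with algebraicity in place of internality. A converse was obtained by Palac\'\i n and Pillay \cite{pp}. In \cite{pw2}, Palac\'\i n and Wagner ask whether rigidity of the Galois groups implies the CBP in a simple theory, and point out what is missing: a hyperdefinable Galois group.

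Automorphisms, as studied in \cite{sw}, need not supply one. If we add a generic predicate to an affine space over a vector space $V$, then no non-trivial translation is elementary, although the affine space is as far from being algebraic over $V$ as before. Ben-Yaacov and Wagner \cite{byw} therefore work with germs of generic actions. They obtain a polygroup, which the methods of Ben-Yaacov, Toma\v si\'c and Wagner \cite{btw} turn into a group after further parameters have been named. This group is only \emph{almost} hyperdefinable: it is a quotient by a directed union of type-definable relations. De Piro, Kim and Millar \cite{dkm} do obtain a hyperdefinable group from a group configuration, assuming $4$-amalgamation, and again over auxiliary parameters. For Galois theory such parameters are a real loss, since over a large enough independent model an internal type becomes bounded over $\Sigma$.

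Here we develop Galois theory in every simple theory, with no assumption on rank or amalgamation. To an almost $\Sigma$-internal Lascar strong type $\pi$ over $A$ we attach a group $G$, hyperdefinable over $\bdd(A)$ and unique up to isogeny (Theorem \ref{main} and Proposition \ref{unique}). Every realization of $\pi$, and indeed every element $c$ of $\bdd(A,\pi,\Sigma)$, is interbounded over $A$ with a point of a $G$-set which is hyperdefinable over $\bdd(A)$. The orbit of this point is interbounded with $\bdd(Ac)\cap\bdd(A,\Sigma)$ (Theorem \ref{action}). Taking stabilizers yields a bijection between the sets $\bdd(A,c,\Sigma)$ and the commensurability classes of hyperdefinable subgroups of $G$ (Theorem \ref{corr}). We deduce that rigidity of the Galois groups is equivalent to the strong CBP (Theorem \ref{strong}), which answers the question of \cite{pw2} positively.

As in the stable case, the elements of $G$ come from pairs of fundamental tuples, two pairs being identified if an element of $\bdd(\Sigma)$ carries one to the other. Without stationarity we must pass to the congruence generated by these identifications, and the problem is to bound the length of the chains involved. The independence theorem allows us to perform several identifications in parallel at the cost of a single one. We use this to replace a chain of length $5n$ by one of length $4n+O(1)$, so that shortest chains are bounded.

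Several ingredients are borrowed. The doubling of the fundamental tuple in Section \ref{sec:moves} is a form of the blow-up of \cite{btw}. The use of groupoids follows Hrushovski \cite{hr12}, and the groupoid in Theorem \ref{action} is built like a stabilizer in a simple theory \cite{pi}. Measuring the failure of an identity by the number of relations needed to derive it is an idea which also appears in work of Gowers and Long \cite{gl}.

We fix a simple theory $T$ and refer to \cite{wa} for notation and background. All elements and tuples are hyperimaginaries, and tuples may be infinite. A tuple is \emph{closed} if its definable and bounded closures agree. Types over closed tuples are Lascar strong, and the independence theorem will always be applied over such a tuple.

\section{Galois spaces}

Let $\Sigma$ be a family of partial types over $\emptyset$, which we identify with the set of its realizations. Thus $\bdd(C,\Sigma)$ is the union of the sets $\bdd(C,D)$ for small $D\subseteq\Sigma$. A type $\tp(c/A)$ is \emph{almost $\Sigma$-internal} if $c\in\bdd(A,F,\Sigma)$ for some $F\ind_Ac$. Until Theorem \ref{strong} we name the bounded closure of the base set, so that $\dcl(\emptyset)=\bdd(\emptyset)$. Put
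$$c^\Sigma=\bdd(c)\cap\bdd(\Sigma).$$

\begin{fact}\label{indep}\cite[Lemma 2.5]{pw2} We have $c\ind_{c^\Sigma}\bdd(\Sigma)$ for every $c$.\end{fact}

In particular, if $c'\in\bdd(c,\Sigma)$ then $c'\in\bdd(c,(cc')^\Sigma)$, and if $c^\Sigma\subseteq D\subseteq\bdd(\Sigma)$ then $\bdd(c,D)\cap\bdd(\Sigma)=\bdd(D)$. We shall need the following properties of groups, where \emph{ranks} are the stratified local ranks.

\begin{fact}\label{groups}\cite[Sections 4.3 and 4.5]{wa} Let $G$ be an $\emptyset$-hyperdefinable group and $S$ a subgroup hyperdefinable over $C$.
\begin{enumerate}
\item A hyperdefinable subgroup of $S$ has bounded index if and only if it has the same ranks as $S$. If $g\in G$ is generic over $C$, then over $C$ and the canonical parameter of $gS$ it has the ranks of $S$.
\item $S$ is commensurable with a locally connected subgroup. Such a subgroup has a canonical parameter, and equals each of its automorphic conjugates which is commensurable with it.
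\item A complete type $q$ over $\emptyset$ in $G$ has a stabilizer. This is an $\emptyset$-hyperdefinable subgroup whose ranks are at most those of $q$, and which contains every $g$ such that $gh\models q$ for some $h\models q$ with $g\ind h$.
\end{enumerate}\end{fact}

Following \cite{pw2}, an $A$-hyperdefinable group is \emph{rigid} if each of its hyperdefinable subgroups is commensurable with one defined over $\bdd(A)$. By (2) this just means that there are boundedly many commensurability classes of hyperdefinable subgroups. So rigidity is preserved by isomorphisms, even if they involve parameters.

The next definition is modelled on the action of the usual Galois group on the set of fundamental systems.

\begin{definition}\label{space} Let $G$ be a group acting freely on a non-empty set $X$, all hyperdefinable over $\emptyset$. For $x,x'\in X$ write $x^{-1}x'$ for the orbit of the pair $(x,x')$, considered as a hyperimaginary. We call $(G,X)$ a \emph{Galois space} if
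\begin{itemize}
\item[(G1)] $x^{-1}x'\in\bdd(\Sigma)$ for all $x,x'\in X$, and
\item[(G2)] for all $x\in X$ and small $D\subseteq\bdd(\Sigma)$ we have $x=gx'$ for some $x'\in X$ and some $g\in G$ generic over $Dx'$.
\end{itemize}
If moreover $\bdd(X,\Sigma)=\bdd(\pi,\Sigma)$ for a type $\pi$, it is a Galois space \emph{for $\pi$}, and $G$ is a \emph{Galois group} of $\pi$.\end{definition}

The elements $x^{-1}x'$ are the arrows of a hyperdefinable groupoid whose objects are the orbits $Gx$. It acts on $X$ on the right by $x\cdot(x^{-1}x')=x'$, commuting with $G$. By (G1) we have $Gx\in\bdd(\Sigma)$ and $X\subseteq\bdd(x,\Sigma)$ for every $x\in X$.

\begin{lemma}\label{orbit}\begin{enumerate}
\item If $G$ acts on $Z$, all hyperdefinable over $\emptyset$, and $g$ is generic over $Cz$, then $gz\ind_{Gz}Cz$.
\item In a Galois space $x\ind_{Gx}\bdd(\Sigma)$. If $x=gx'$ with $x'\in\dcl(C)$ and $x\ind_{Gx}C$, then $g$ is generic over $C$.
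\end{enumerate}\end{lemma}
\begin{proof} (1) Choose $z'$ and $h\in G$ with $z=hz'$, $z'\ind_{Gz}z$ and $z'h\ind_zCg$. Then $g$ and $gh$ are generic over $Czz'h$, so $gz=(gh)z'$ is independent of $Czz'$ both over $z$ and over $z'$. Its canonical base therefore lies in $\bdd(z)\cap\bdd(z')=\bdd(Gz)$.

(2) The first assertion follows from (1) and (G2). For the second, write $x=hx''$ with $h$ generic over $x''$ and $hx''\ind_xC$. Then $C\ind_{Gx}hx''$, so $h$ is generic over $Cx''$. So is $g$, as it is a translate of $h$ by an element of $\dcl(x'x'')$.\end{proof}

We finish the section with a version of the existence of fundamental systems; compare \cite{sw,byw}.

\begin{lemma}\label{fund} If $\pi\in S(\emptyset)$ is almost $\Sigma$-internal, there is a tuple $a$ of realizations of $\pi$ such that every realization of $\pi$ lies in $\bdd(a,\Sigma)$.\end{lemma}
\begin{proof} Take $c\models\pi$ and $F\ind c$ with $c\in\bdd(F,\Sigma)$, and let $\kappa$ be regular and large compared to $F$ and $T$. Given independent realizations $(c_i:i<\kappa)$ of $\pi$, the independence theorem yields $F'$ with $F'c_i\equiv Fc$ for all $i$. So all $c_i$ lie in $\bdd(F',D)$ for some small $D\subseteq\Sigma$. By local character $F'\ind_{Dc_{<i}}c_i$ for some $i$, whence $c_i\in\bdd(c_{<i},\Sigma)$.

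It follows that there is an independent tuple $a$ of realizations of $\pi$ such that every realization independent of $a$ lies in $\bdd(a,\Sigma)$. The same holds for the conjugates of $a$. For arbitrary $c\models\pi$ choose $a'\equiv a$ independent of $ac$. Then $c\in\bdd(a',\Sigma)\subseteq\bdd(a,\Sigma)$.\end{proof}

\section{Moves and columns}\label{sec:moves}

Fix an almost $\Sigma$-internal type $\pi\in S(\emptyset)$ and a tuple $a$ as in Lemma \ref{fund}. Take two independent conjugates of $a$, and let $P$ be the type of an enumeration of their joint bounded closure. We call the realizations of $P$ \emph{points}. A point $p$ contains two independent conjugates $p^1,p^2$ of $a$, and a closed subtuple $B_p$ enumerating $p^\Sigma$, its \emph{base}. Every point lies in $\bdd(p^1,\Sigma)$ and in $\bdd(p^2,\Sigma)$.

Choose independent points $p,q$ and an enumeration $k$ of $(pq)^\Sigma$, and write $p'\mv{k'}q'$ whenever $k'p'q'\equiv kpq$. If $p\mv kq$, then $k$ determines $B_p$ and $B_q$, and each of $k,p,q$ is bounded over the other two. Moreover $p\ind q$, $p\ind_{B_p}k$ and $q\ind_{B_q}k$. Transitivity yields:
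\begin{align}
&\text{if }k\in\bdd(C),\text{ then }\ p\ind_{B_p}C\iff q\ind_{B_q}C;\label{E1}\\
&\text{if }p\in\bdd(C),\text{ then }\ k\ind_{B_p}C\iff q\ind C.\label{E2}
\end{align}
These properties, and hence the next two lemmas, remain valid when all arrows are reversed.

\begin{definition} A \emph{column} of height $m\ge1$ is a tuple $s=(s_0,\ldots,s_m)$ of points which have a common base $B_s$ and are independent over it. Its \emph{segments} are the $(s_{i-1},s_i)$, and its \emph{ends} are $(s_0,s_m)$. A column of height $1$ is a \emph{pair}. We denote the set of pairs by $Y$, and put $(p,p')^{-1}=(p',p)$. We say that $k$ \emph{moves} $s$ to $t$ if $k\ind_{B_s}s$ and $s_i\mv kt_i$ for all $i$.\end{definition}

In this case $t$ is a column and $k\ind_{B_t}t$ by (\ref{E1}), and $t_i\ind s$ by (\ref{E2}). Since independence is type-definable on a complete type, the set $Y$ and the relation \emph{$y$ moves to $t$} are type-definable.

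\begin{lemma}\label{move} Every pair moves to some pair. If the $i$-th segment of a column $s$ moves to $t^i$ for each $i$, then $s$ moves to a column whose $i$-th segment is conjugate to $t^i$ over $\bdd(s_{i-1},s_i)$ for each $i$.\end{lemma}
\begin{proof} The two points of a pair have the same type over their base, so the first assertion is the independence theorem over that base.

For the second, suppose inductively that $k$ moves $(s_0,\ldots,s_j)$ to $(t_0,\ldots,t_j)$ as required, and let $k'$ move $(s_j,s_{j+1})$ to $t^{j+1}=(q,q')$. The tuples $kt_j$ and $k'q$ have the same type over the closed tuple $s_j$. Over $s_j$ they are independent of $s_{<j}$ and of $s_{j+1}$ respectively, and $s_{<j}\ind_{s_j}s_{j+1}$. So their types over $\bdd(s_{\le j})$ and $\bdd(s_j,s_{j+1})$ have a common realization $k^*q^*$ independent of $s_{\le j+1}$ over $s_j$. Then $k^*$ moves $(s_0,\ldots,s_{j+1})$ as required.\end{proof}

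For a pair $y=(p,p')$ put
$$K(y)=\bdd(p^1,p'^1)\cap\bdd(p^2,p'^2),$$
so $K(y^{-1})=K(y)$. This will be the bounded closure of the element of the Galois group which sends $p'$ to $p$.

\begin{lemma}\label{K} The set $K=K(y)$ is independent of $p$ and of $p'$, and $p,p'$ are interbounded over it. If $y$ moves to $t$, then $K(t)=K$ and $y\ind_Kt$.\end{lemma}
\begin{proof} As $p$ and $p'$ have the same base $B$, we have $(p'^i)^\Sigma=(p^i)^\Sigma$ for $i=1,2$. Now $p'\ind_Bp$ and Fact \ref{indep} give $p'^i\ind_{p^i}p$. Hence $K\ind_{p^i}p$. For $i=2$ this yields $K\ind p^1$, since $p^2\ind p^1$, and then for $i=1$ it yields $K\ind p$.

Let $k$ move $y$ to $t=(q,q')$, so $q\ind y$. Let $k^i$ be the subtuple $(p^iq)^\Sigma$ of $k$. Then $q\in\bdd(p^i,k^i)$, and since $kp'q'\equiv kpq$ we get
$$q'\in\bdd(p'^i,k^i)\subseteq\bdd(p^i,p'^i,q).$$
Thus $t\ind_{p^ip'^i}y$ for $i=1,2$. Hence $\cb(t/y)\subseteq K$, that is $t\ind_Ky$, and $q'\in\bdd(q,K)$. Therefore
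$$p'\in\bdd(k,q')\subseteq\bdd(p,q,q')\subseteq\bdd(p,q,K),$$
and $q\ind y$ gives $p'\in\bdd(p,K)$. The roles of $p$ and $p'$ are symmetric.

Finally $p,q,K$ are independent, so $p\ind tK$. As $K\subseteq\bdd(y)\subseteq\bdd(p,t)$, we obtain $K\subseteq\bdd(t)$. Thus $K=\bdd(y)\cap\bdd(t)$, and by symmetry this is also $K(t)$.\end{proof}

Note the following consequence:
\begin{equation}\label{E3}\text{if }p\in\bdd(C)\text{ and }p'\ind_{B_p}C,\text{ then }K(p,p')\ind C.\end{equation}

\begin{definition} Two pairs $y,y'$ are \emph{alike} if $y\equiv_{K(y)}y'$. They are \emph{linked} if they move to alike pairs.\end{definition}

Alike pairs are linked, linked pairs have the same $K$, and being linked only depends on the two pairs up to alikeness. Suppose $y,y'$ are linked and independent over $K=K(y)$. By Lemma \ref{K} and the independence theorem over $K$, they move to a common pair $t$, which can be taken independent over $K$ of any given set.

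For a column $s$ let $K(s)$ be the bounded closure of the sets $K_i=K(s_{i-1},s_i)$.

\begin{lemma}\label{col}\begin{enumerate}
\item For every $j$ the family $s_j,K_1,\ldots,K_m$ is independent and $s\subseteq\bdd(s_j,K(s))$. Moreover $K(s_i,s_j)\subseteq K(s)$ for $i\ne j$.
\item If $K(s)\ind K(s')$, then $s$ and $s'$ can be \emph{glued}: there is a column consisting of a conjugate of $s$ over $K(s)$ followed by a conjugate of $s'$ over $K(s')$, the two sharing one point.
\item If the $i$-th segment of $s$ is linked to $y_i$ for each $i$, there is a column whose segments are alike the $y_i$ and whose ends are linked to those of $s$.
\end{enumerate}\end{lemma}
\begin{proof} (1) The first two assertions follow from (\ref{E3}) and Lemma \ref{K}, adding one point at a time on either side of $s_j$. Move $s$ to some $t$. Then $t\subseteq\bdd(t_0,K(s))$ and $t_0\ind s$, so $K(s_i,s_j)\subseteq\bdd(s)\cap\bdd(t)\subseteq K(s)$.

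(2) By (1) and the independence theorem there is a point $r\ind K(s)K(s')$ with $r\equiv_{K(s)}s_m$ and $r\equiv_{K(s')}s'_0$. Complete it to conjugates of $s$ and $s'$. These have base $B_r$ and are independent over $r$, so together they form a column.

(3) By Lemma \ref{move} the column $s$ moves to a column $t$ whose $i$-th segment is the target of a move from a pair alike $y_i$. By the same lemma with arrows reversed, some column $s'$ with segments alike the $y_i$ moves to $t$. The ends of $s$ and of $s'$ both move to the ends of $t$.\end{proof}

Part (3) is the source of all savings below: $m$ links in different segments amount to a single link between the ends, provided we may choose the second column. The next lemma deals with the case where both columns are given.

\begin{lemma}\label{merge} Let $s,s'$ be columns of height $m$ whose corresponding segments are linked, with ends $y,y'$. Then $K(y)=K(y')$. If $m\le3$ and $u$ is any column of height $3$ with ends $y$, there is a column $u'$ with ends alike $y'$ whose segments are linked to those of $u$.\end{lemma}
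\begin{proof} We have $K(s)=K(s')$, and may replace $s'$ by a conjugate over this set with $s'\ind_{K(s)}s$. Then $s'_j\ind s$ for all $j$, so the $i$-th segments are independent over $K_i$. Choose successively common targets $t^i=(q_i,r_i)$ for them with $q_i\ind ss't^{<i}$. Thus there are $k_i,k'_i$ with
$$s_{i-1}\mv{k_i}q_i,\qquad s_i\mv{k_i}r_i,\qquad s'_{i-1}\mv{k'_i}q_i,\qquad s'_i\mv{k'_i}r_i.$$
Put $B=B_s$ and $k_0=(s_0s'_0)^\Sigma$. Then $k_0\ind_{s_0}s$ and $k_0\ind_Bs_0$, so $k_0\ind_Bs$. By (\ref{E2}) we have $k_i\ind_Bss'k_{<i}$ for $i\ge1$. Hence $b=\bdd(k_0,\ldots,k_m)$ satisfies $b\ind_Bs$, and $B\subseteq b\subseteq\bdd(\Sigma)$.

We claim that $s'_i\in\bdd(s_i,b)$ and $k'_i\in b$ for all $i$. Certainly $s'_0\in\bdd(s_0,k_0)$. If $s'_{i-1}\in\bdd(s_{i-1},b)$, then
$$k'_i\in\bdd(s'_{i-1},q_i)\cap\bdd(\Sigma)\subseteq\bdd(s_{i-1},b)\cap\bdd(\Sigma)=b,$$
and $s'_i\in\bdd(r_i,k'_i)\subseteq\bdd(s_i,b)$. This proves the claim.

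Now $K(y')$ lies in $\bdd(y,b)$ and in $K(s)\subseteq\bdd(s)$. As $b\ind_ys$, it lies in $\bdd(y)$. Since $y\ind_{K(y)}K(s)$ by Lemma \ref{col}(1), we get $K(y')\subseteq K(y)$, and equality by symmetry.

For the second assertion, if $m<3$ we pad the data by putting $s_i=s_m$, $s'_i=s'_m$, $k_i=k_m$, $k'_i=k'_m$ and $q_i=r_i=r_m$ for $m<i\le3$. The displayed arrows remain valid. The sets $\bdd(y),u_1,u_2$ are independent over $B$, and $b\ind_Bs$. So the independence theorem over $B$ provides $b^*\ind_Bu$ with
$$b^*\equiv_{\bdd(y)}b,\qquad b^*u_1\equiv bs_1,\qquad b^*u_2\equiv bs_2.$$
Choose automorphisms $\sigma_i$ sending $bs_i$ to $b^*u_i$, with $\sigma_0=\sigma_3$ fixing $\bdd(y)$, and put $u'_i=\sigma_i(s'_i)$. As $u_0,\ldots,u_3,b^*$ are independent over $B$, two applications of (\ref{E1}) show that $u'_0,\ldots,u'_3,b^*$ are independent over the common base of the $u'_i$. So $u'$ is a column, and the copies of $k_i$ and $k'_i$ in $b^*$ move the $i$-th segments of $u$ and $u'$ to the same pair $(\sigma_{i-1}(q_i),\sigma_i(r_i))$. The ends of $u'$ are $\sigma_0(y')$, which is alike $y'$.\end{proof}

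\section{The Galois group}

We shall use two distances. The first one is given by chains of pairs, and is the one we want to bound.

\begin{definition} Two pairs are \emph{one step apart} if they are alike the ends of two columns of the same height $m\le3$ whose corresponding segments are linked. Let $d(y,y')\in\mathbb N\cup\{\infty\}$ be the least number of steps leading from $y$ to $y'$. If $K(y)\ind K(z)$, let $y*z$ be the set of ends of the columns of height $2$ whose segments are alike $y$ and $z$.\end{definition}

By Lemma \ref{merge}, pairs at finite distance have the same $K$. The set $y*z$ is non-empty by gluing, and any two of its elements are one step apart, so they have a common set $K(y*z)\subseteq\bdd(K(y),K(z))$. Applying Lemma \ref{col}(1) to the column in a different order shows that $K(y*z)$ is independent of $K(y)$, and also of $K(z)$. Hence
\begin{equation}\label{E4}\text{if }K(y)\subseteq\bdd(C)\text{ and }K(z)\ind C,\text{ then }K(y*z)\ind C.\end{equation}

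\begin{lemma}\label{lip} Suppose $K(y)\ind K(z)$ and $d(y,y')\le n$. Then every element of $y*z$ has distance at most $4n+1$ from every element of $y'*z$. The same holds for $z*y$ and $z*y'$.\end{lemma}
\begin{proof} It suffices to find elements of $y*z$ and $y'*z$ at distance at most $3$ when $y,y'$ are one step apart, as witnessed by columns $s,s'$. Applying an automorphism fixing $K(y)$, we may assume $K(s)\ind K(z)$. Gluing $z$ to both, we obtain columns $v,v'$ with linked segments whose ends lie in $y*z$ and $y'*z$. We are done unless their height is $4$.

In that case put $w'=(v'_0,v'_2)$ and $w=(v_2,v_4)$. Note that $K(v'_0,v'_1,v'_2)=K(v_0,v_1,v_2)$ is independent of $K(v_2,v_3,v_4)$. Gluing $(v'_0,v'_1,v'_2)$ and $w$ gives a column whose segments are linked to those of $(v_0,v_1,v_2,v_4)$. Gluing $w'$ and $(v_2,v_3,v_4)$ gives one whose segments are linked to those of $(v'_0,v'_2,v'_3,v'_4)$. Both new columns have their ends in $w'*w$, so the ends of $v$ and $v'$ have distance at most $3$. The other side is symmetric.\end{proof}

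The second distance allows us to calculate as in a group. A \emph{string} is a finite sequence of pairs. Consider the following operations on strings, together with their inverses:
\begin{enumerate}
\item[(i)] delete a substring $yy^{-1}$;
\item[(ii)] replace $(p,p')(p',p'')$ by $(p,p'')$, where $(p,p',p'')$ is a column;
\item[(iii)] replace $y$ by $y'$, where $y$ and $y'$ move to a common pair.
\end{enumerate}
Let $\rho(w,w')$ be the least number of operations transforming $w$ into $w'$. It is invariant under automorphisms and does not increase under concatenation with a fixed string. So the strings modulo finite $\rho$-distance form a group $G$. We write $[w]$ for the class of $w$, and call $w$ \emph{null} if $[w]=1$. On strings of bounded length the condition $\rho\le n$ is type-definable.

Linked pairs $y,y'$ satisfy $\rho(y,y')\le2$, as we may pass through a pair alike $y'$ and independent of $yy'$ over $K(y)$. Therefore
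$$\rho(y,y')\le14\,d(y,y'),\qquad\text{and}\qquad\rho(x,yz)\le5\ \text{ for }x\in y*z.$$
If $w=y_1\cdots y_j$ is any string and $K(z)\ind w$, we put $w*z=y_1*(\cdots*(y_j*z))$, the union being taken over all intermediate choices. This makes sense by (\ref{E4}), which also gives $K(w*z)\ind w$. By Lemma \ref{lip} the $d$-diameter of $w*z$ is bounded in terms of $j$, and $\rho(x,wz)\le5j$ for $x\in w*z$.

\begin{lemma}\label{transfer} There is a function $f:\mathbb N\to\mathbb N$ such that $\rho(y,y')\le n$ implies $d(y,y')\le f(n)$ for all pairs $y,y'$.\end{lemma}
\begin{proof} Let $y=w_0,\ldots,w_n=y'$ be successive strings in a derivation; their length is at most $2n+1$. Choose a pair $z$ independent of all of them. We check that the distance between $w_i*z$ and $w_{i+1}*z$ is bounded in terms of $n$. By Lemma \ref{lip} it is enough to treat an operation on an initial substring, applied to a pair $x$ with $K(x)$ independent of all the strings.

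For (i), say with the substring $vv^{-1}$, take a column $(p',p,p'')$ with segments alike $v^{-1}$ and $x$. Then $(p',p'')\in v^{-1}*x$ and $(p,p'')\in v*(p',p'')$. So $(vv^{-1})*x$ contains a pair alike $x$. For (ii), glue $(p,p',p'')$ and $x$; the ends of the resulting column belong to both products. For (iii) apply Lemma \ref{lip}.

Thus $y*z$ and $y'*z$ are at bounded distance. Since $(y*z)*z^{-1}$ contains a pair alike $y$, and similarly for $y'$, one more application of Lemma \ref{lip} finishes the proof.\end{proof}

From now on $w\approx w'$ will mean that $\rho(w,w')$ is bounded by an absolute constant. We shall only use this relation a bounded number of times. The point of the next lemma is that the bound does not depend on how far $\gamma$ is from the empty string.

\begin{lemma}\label{central} Let $\gamma$ be a null string of length $2$. Then $\sigma(\gamma)\approx\gamma$ for every automorphism $\sigma$, and $y\gamma\approx\gamma y$ for every pair $y$.\end{lemma}
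\begin{proof} We prove the first assertion for null strings of length at most $4$. Let $(\gamma_i:i<\kappa)$ be a long indiscernible sequence of such strings, $z$ a pair independent of it, and $z_i\in\gamma_i*z$. Then $[z_i]=[z]$, so $K(z_i)=K(z)$ by Lemma \ref{transfer}. There are only boundedly many types of pairs over $K(z)$, so $z_i$ and $z_j$ are alike for some $i<j$. Thus $\rho(\gamma_iz,\gamma_jz)\le42$ and $\rho(\gamma_i,\gamma_j)\le44$. By indiscernibility this holds for all $i<j$. Now take $\gamma'\equiv\gamma$ independent of $\gamma\sigma(\gamma)$. Both $(\gamma,\gamma')$ and $(\sigma(\gamma),\gamma')$ begin indiscernible sequences, so $\rho(\gamma,\sigma(\gamma))\le88$.

Let $y=(p,p')$. By the independence theorem over $B_y$ there is a point $r$ such that $(p,r,p')$ is a column and the pairs $v=(r,p)$ and $v'=(r,p')$ have the same type, say $v'=\sigma(v)$. The first assertion, applied to $v\gamma v^{-1}$ and to $\gamma$, gives
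$$v\gamma v^{-1}\approx v'\sigma(\gamma)v'^{-1}\approx v'\gamma v'^{-1}.$$
So $\gamma v^{-1}v'\approx v^{-1}v'\gamma$, and $v^{-1}v'\approx y$.\end{proof}

\begin{proposition}\label{diam} There is $N<\omega$ such that $d(y,y')<\infty$ implies $d(y,y')\le N$.\end{proposition}
\begin{proof} Let $y_0,\ldots,y_{5n}$ be a chain of steps. We shall show that
$$d(y_0,y_{5n})\le4n+C$$
for an absolute constant $C$. Then no shortest chain can contain $5(C+1)$ steps, and the proposition follows.

Choose a column of height $3$ with ends $y_0$. Applying Lemma \ref{merge} repeatedly, we find columns with ends alike $y_i$ and segments $y_i^1,y_i^2,y_i^3$, such that $y_i^\nu$ is linked to $y_{i+1}^\nu$ for all $i<5n$ and $\nu=1,2,3$. We cut each of these three chains of links into five pieces of length $n$, and put
$$\gamma_{\nu j}=(y^\nu_{jn})^{-1}\,y^\nu_{(j+1)n}\qquad(\nu=1,2,3,\ \ j=0,\ldots,4).$$
These are null strings. Let $\Gamma$ be their product, in lexicographic order. By Lemma \ref{central},
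\begin{equation}\label{first}y_{5n}\approx\prod_\nu y^\nu_{5n}\approx\prod_\nu y_0^\nu\,\gamma_{\nu0}\cdots\gamma_{\nu4}\approx y_0\,\Gamma.\end{equation}

We now run through the fifteen pieces simultaneously. Choose automorphisms $\sigma_{\nu j}$ such that the fifteen sets $\sigma_{\nu j}(K(y_0^\nu))$ together with $K(y_0)$ are independent. Glue the pairs $\sigma_{\nu j}(y^\nu_{jn})$ into a column of height $15$, with ends $l$. Applying Lemma \ref{col}(3) $n$ times, we obtain a column with segments alike the $\sigma_{\nu j}(y^\nu_{(j+1)n})$, whose ends $r$ satisfy $d(l,r)\le n$. By Lemma \ref{central} again,
\begin{equation}\label{second}r\approx\prod_{\nu,j}\sigma_{\nu j}(y^\nu_{jn})\,\sigma_{\nu j}(\gamma_{\nu j})\approx l\,\Gamma.\end{equation}
From (\ref{first}) and (\ref{second}) we get $y_{5n}\approx y_0\,l^{-1}r$.

Since $K(l)\ind K(y_0)$, we can choose $x\in y_0*l^{-1}$, and then $K(x)$ is independent of $K(l)=K(r)$. Take $x'\in x*l$ and $x''\in x*r$. Then $x'\approx y_0$ and $x''\approx y_{5n}$, so $d(y_0,x')$ and $d(x'',y_{5n})$ are bounded by an absolute constant, by Lemma \ref{transfer}. Finally $d(x',x'')\le4n+1$ by Lemma \ref{lip}.\end{proof}

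\begin{theorem}\label{main} In a simple theory, every almost $\Sigma$-internal Lascar strong type $\pi$ over $A$ has a Galois space, hyperdefinable over $\bdd(A)$.\end{theorem}
\begin{proof} We keep the above notation, with $\bdd(A)$ named.

\smallskip\noindent\emph{The group.} Given a string $w$, take a pair $z\ind w$ and $x\in w*z$. Then $[w]=[xz^{-1}]$, so every element of $G$ is represented by a string of length $2$. Suppose $w,w'$ have length at most $4$ and $[w]=[w']$. Choose $z\ind ww'$, $x\in w*z$ and $x'\in w'*z$. By Lemma \ref{transfer} and Proposition \ref{diam} we have $d(x,x')\le N$, whence $\rho(w,w')\le14N+42$. So equality in $G$ is type-definable on strings of length at most $4$. Hence $G$, its multiplication and the map $y\mapsto[y]$ are hyperdefinable.

An automorphism fixing $K(y)$ pointwise fixes $[y]$, and one fixing $[y]$ preserves $K(y)$ as a set. Thus $K(y)=\bdd([y])$. If $w\ind K(y)$, then $K(w*y)\ind w$, so $[w][y]\ind[w]$. Hence $[y]$ is generic in $G$.

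\smallskip\noindent\emph{The space.} For arbitrary points $p,p'$ with the same base $B$ put $[p,p']=[p,r][r,p']$, where $r$ is a point with base $B$ and $r\ind_Bpp'$. By (i) and (ii), comparison with a further independent point shows that this does not depend on $r$, and that $[p,p'][p',p'']=[p,p'']$ for any three points with base $B$. Let $X$ be the quotient of $G\times P$ by the type-definable equivalence relation
$$(g,p)\sim(g',p')\iff B_p=B_{p'}\text{ and }g[p,p']=g'.$$
Then $G$ acts freely on $X$, and the orbits correspond to the bases. If $x_p$ is the class of $(1,p)$, then $x_p=[p,p']x_{p'}$. For a pair $(p,r)$ we have $p\in\bdd(r,[p,r])\subseteq\bdd(r,x_p)$ and $r\ind_{x_p}p$. So $p$ and $x_p$ are interbounded.

\smallskip\noindent\emph{Condition} (G1). Let $p,q$ be independent points and $e=(pq)^\Sigma$. Let $p'q'$ be a conjugate of $pq$ over $e$, independent of $pq$ over $e$. Then $(p,p')$ and $(q,q')$ are pairs. By the independence theorem there is a point $r\ind pq$ with $p\mv kr$ and $q\mv{k'}r$ for some $k,k'$. We have $kk'\ind_epq$ by Fact \ref{indep}. So by the independence theorem over $e$ we may assume that
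$$kk'\ind_epqp'q'\qquad\text{and}\qquad kk'p'q'\equiv_ekk'pq.$$
Then $p'\mv kr'$ and $q'\mv{k'}r'$ for some $r'$. By (\ref{E2}) we have $k\ind_{B_p}e$, whence $k\ind_{B_p}pp'$; similarly $k'\ind_{B_q}qq'$. So both $(p,p')$ and $(q,q')$ move to $(r,r')$, and $[p,p']=[q,q']$. This means that $x_p^{-1}x_q=x_{p'}^{-1}x_{q'}$, and this arrow therefore lies in $\bdd(e)\subseteq\bdd(\Sigma)$.

Composing through an independent point, we get $x_p^{-1}x_q\in\bdd(\Sigma)$ for all points $p,q$. Let $X_0$ be the set of $x\in X$ such that $x_p^{-1}x\in\bdd(\Sigma)$ for some, equivalently all, points $p$. If $x\in X_0$ and $y=(p,p')$ is a pair, then $x_p^{-1}([y]x)=x_{p'}^{-1}x$, so $[y]x\in X_0$. As the $[y]$ generate $G$, we have $X_0=X$, which proves (G1).

\smallskip\noindent\emph{Condition} (G2). Write $x=x_p\eta$ with $\eta\in\bdd(\Sigma)$, and let $D\subseteq\bdd(\Sigma)$ be small. Choose a pair $(p,r)$ with $r\ind_{B_p}pD\eta$. Then $p\ind_{B_p}rD\eta$, so $[p,r]$ is generic over $rD\eta$ by (\ref{E3}), and $x=[p,r](x_r\eta)$.

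Finally $\bdd(X,\Sigma)=\bdd(x_p,\Sigma)=\bdd(p,\Sigma)=\bdd(\pi,\Sigma)$.\end{proof}

\section{The Galois correspondence}

In this section $(G,X)$ is any Galois space. We first show that $G$ acts, up to interboundedness, on everything in $\bdd(X,\Sigma)$.

\begin{definition} An element $z$ of a $G$-set $Z$ is \emph{associated} to $X$ if $z=F(x)$ for some $x\in X$ and some equivariant map $F:Gx\to Z$, where $Z$, the action and $F$ are hyperdefinable over a small subset of $\bdd(\Sigma)$. We write $G_z$ for the stabilizer of $z$.\end{definition}

By (G1) the element $x$ can be prescribed. So a tuple of associated elements is again associated.

\begin{lemma}\label{assoc} Let $z\in Z$ and $z'\in Z'$ be associated to $X$.
\begin{enumerate}
\item If the $G$-set $Z$ is hyperdefinable over $\emptyset$, then $z^\Sigma=\bdd(Gz)$.
\item $z'\in\bdd(z,\Sigma)$ if and only if $G_z\cap G_{z'}$ has bounded index in $G_z$.
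\end{enumerate}\end{lemma}
\begin{proof} Let $z=F(x)$ and $z'=F'(x)$, with all the data, including $Gx$, defined over a small set $D\subseteq\bdd(\Sigma)$. Write $x=gx'$ with $g$ generic over $Dx'$.

(1) We have $Gz\in\dcl(D)$, and $z=gF(x')$ is independent of $D$ over $Gz$ by Lemma \ref{orbit}. The result follows, as $D$ can be enlarged at will.

(2) By Lemma \ref{orbit}, over $D$ the element $x$ is independent of $\Sigma$, and also of $x'$. So $z'\in\bdd(z,\Sigma)$ if and only if $z'\in\bdd(z,D)$, if and only if $z'\in\bdd(z,D,x')$. Let $S,S'$ be the stabilizers of $F(x'),F'(x')$; they are the conjugates of $G_z,G_{z'}$ under $g^{-1}$. Over $Dx'$, the elements $z$ and $zz'$ are interdefinable with the cosets $gS$ and $g(S\cap S')$. By Fact \ref{groups}(1), the second coset is bounded over the first if and only if $S\cap S'$ has bounded index in $S$.\end{proof}

\begin{remark}\label{enlarge} Let $c\in\bdd(X,\Sigma)$ and $x\in X$, and let $B$ enumerate $(xc)^\Sigma$. Then
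$$X'=\{(x',B'):x'\in X\text{ and }(Gx',B')\equiv(Gx,B)\},$$
with $G$ acting on the first coordinate, is again a Galois space, with the same associated elements. Replacing $X$ by $X'$ and $x$ by $(x,B)$, we may thus assume that $c\in\bdd(x)$, that $Gx$ is interdefinable with the closed tuple $x^\Sigma$, and that all orbits are conjugate.\end{remark}

\begin{theorem}\label{action} Every $c\in\bdd(X,\Sigma)$ is interbounded with an associated element $z$ of an $\emptyset$-hyperdefinable $G$-set. Moreover $c^\Sigma=\bdd(Gz)$.\end{theorem}
\begin{proof} We may assume that $c$ is closed and that we are in the situation of Remark \ref{enlarge}. Let $Q$ be the type of an enumeration of $\bdd(x)$. For $p\models Q$ write $x_p,c_p,B_p$ for the copies of $x,c,x^\Sigma$ in $p$, and identify the object $Gx_p$ with $B_p$. Consider the set of arrows
$$R=\{x_p^{-1}x_q:\ p,q\models Q,\ c_p=c_q,\ p\ind_{c_p}q\}.$$
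It is type-definable and closed under inverses, and every object is the source of an arrow in $R$. Note that $p$ and $q$ are interbounded over $x_p^{-1}x_q$.

\begin{claim}\label{cl1} Let $\eta:B'\to B$ and $\theta:B\to B''$ be in $R$, and suppose $\eta\in C\subseteq\bdd(\Sigma)$ and $\theta\ind_BC$. Then $\eta\theta\in R$ and $\eta\theta\ind_{B'}C$.\end{claim}
\noindent\emph{Proof of Claim.} A realization of $Q$ with base $B$ is independent of $\bdd(\Sigma)$ over $B$. So by the independence theorem over $B$ we can find witnesses $\eta=x_p^{-1}x_q$ and $\theta=x_q^{-1}x_r$ with the same $q$. Then $\theta\ind_qC$, whence $r\ind_qC$ and $r\ind_{c_q}qC$. As $p\in\bdd(qC)$, we get $r\ind_{c_p}pC$. Thus $\eta\theta=x_p^{-1}x_r\in R$ and $\eta\theta\ind_pC$. Since $\eta\theta\ind_{B'}p$, the claim follows.\qed

\smallskip
Let $\eta_1,\eta_2,\eta_3\in R$ be composable. Choose $\theta\in R$ starting at the target of $\eta_2$ and independent of the $\eta_i$ over it. By Claim \ref{cl1} the arrows $\eta_2\theta$, $\eta_1(\eta_2\theta)$ and $\eta_3^{-1}\theta$ lie in $R$, so $\eta_1\eta_2\eta_3\in R\cdot R$. Hence $S=R\cdot R$ is a type-definable subgroupoid containing $R$. The same argument shows that $\eta\theta\in R$ whenever $\eta\in S$ and $\theta\in R$ are composable and independent over the middle object. So $Z=X/S$ is an $\emptyset$-hyperdefinable $G$-set, and $z=x_pS$ is associated to $X$. Independent conjugates of $p$ over $c_p$ give the same $z$, so $z\in\bdd(c_p)$.

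\begin{claim}\label{cl2} Let $p,p'\models Q$ have the same base $B$ and be independent over it. If $x_{p'}=gx_p$, then $c_p\in\bdd(g,c_{p'})$.\end{claim}
\noindent\emph{Proof of Claim.} By the independence theorem over $B$ there is $\theta\ind_Bpp'$ which is witnessed to be in $R$ both as $x_p^{-1}x_r$ and as $x_{p'}^{-1}x_{r'}$. Then $x_{r'}=gx_r$, so $c_p=c_r$ lies in $\bdd(g,p')\cap\bdd(g,r')$. By Lemma \ref{orbit} we have $g\ind p'$, whence $g\ind p'\theta$ and $g\ind p'r'$. Since $p'\ind_{c_{p'}}r'$, the intersection is $\bdd(g,c_{p'})$.\qed

\smallskip
To see that $c_p\in\bdd(z)$, it suffices to show that $c_p\in\bdd(q)$ for an independent conjugate $q$ of $p$ over $z$. We have $x_q^{-1}x_p\in S$. Replace $p$ by a conjugate over $c_p$ which is independent of $pq$ over $c_p$. This does not change $c_p$, and by the preceding discussion now $\eta=x_q^{-1}x_p\in R$.

Choose a witness $\eta=x_{q'}^{-1}x_{p'}$ with $c_{q'}=c_{p'}$ and $p'q'\ind_\eta pq$. There is $g\in G$ with $x_{p'}=gx_p$ and $x_{q'}=gx_q$. As $p'\ind_{B_p}pq$, Lemma \ref{orbit} gives $g\ind pq$. By Claim \ref{cl2},
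$$c_p\in\bdd(g,c_{p'})=\bdd(g,c_{q'})\subseteq\bdd(g,q),$$
whence $c_p\in\bdd(q)$. The last assertion of the theorem is Lemma \ref{assoc}(1).\end{proof}

\begin{theorem}\label{corr} For $c\in\bdd(X,\Sigma)$ let $z$ be as in Theorem \ref{action}. Then
$$\bdd(c,\Sigma)\ \longmapsto\ G_z$$
is an inclusion-reversing bijection from the sets $\bdd(c,\Sigma)$ with $c\in\bdd(X,\Sigma)$ onto the commensurability classes of subgroups of $G$ which are hyperdefinable with parameters.\end{theorem}
\begin{proof} By Lemma \ref{assoc}(2) the map is well-defined, injective and inclusion-reversing. Let $S\le G$ be hyperdefinable, and fix $x\in X$. The map $g\mapsto x^{-1}(gx)$ is an isomorphism from $G$ onto the group $H$ of arrows from $Gx$ to itself, and $H\subseteq\bdd(\Sigma)$. Let $S_u\le H$ be locally connected and commensurable with the image of $S$, where $u$ consists of $Gx$ and the canonical parameter.

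We check that $u\in\bdd(\Sigma)$. Let $\eta\in S_u$ be generic over $u$; then $u\ind_{u^\Sigma}\eta$. Let $u'$ be an independent conjugate of $u$ over $\bdd(u^\Sigma,\eta)$. Then $u,u',\eta$ are independent over $u^\Sigma$, so over $uu'$ the element $\eta$ is generic both in $S_u$ and in $S_{u'}$. These groups are thus commensurable, hence equal, and $u=u'$. So $u\in\bdd(u^\Sigma,\eta)\subseteq\bdd(\Sigma)$.

Therefore the coset $xS_u$ is an associated element of the $G$-set $Gx/S_u$, and its stabilizer is commensurable with $S$. By Lemma \ref{assoc}(2), the class of $S$ is the image of $\bdd(xS_u,\Sigma)$.\end{proof}

\begin{proposition}\label{unique} Any two Galois groups $G,G'$ of the same type are isogenous over $\emptyset$: some $\emptyset$-hyperdefinable subgroup of $G\times G'$ projects to both factors with bounded kernel and image of bounded index.\end{proposition}
\begin{proof} Let $X,X'$ be the Galois spaces. Take $x\in X$ and $x'\in X'$, let $p$ enumerate $\bdd(x,x')$, and put $B=p^\Sigma$. Then $p$ is bounded over $xB$ and over $x'B$. Let $p_0,p_1,p_2$ begin a Morley sequence in $\tp(p/B)$, and let $\gamma_{ij}=(g_{ij},g'_{ij})\in G\times G'$ send $(x_{p_j},x'_{p_j})$ to $(x_{p_i},x'_{p_i})$. By Lemma \ref{orbit} both $g_{01}$ and $g'_{01}$ are generic over $p_1p_2$.

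Take $q_0\equiv p$ with $q_0\ind p_0$, and put $k=(p_0q_0)^\Sigma$. By the independence theorem over $B$ we may assume $k\ind_Bp_0p_1$ and $kp_0q_0\equiv kp_1q_1$ for some $q_1$. Then $q_0\ind p_0p_1$. Since $k$ contains the arrows from $p_0$ to $q_0$ in both spaces, $\gamma_{01}$ also sends $(x_{q_1},x'_{q_1})$ to $(x_{q_0},x'_{q_0})$. As $q_0^\Sigma=q_1^\Sigma$, we obtain $g'_{01}\in\bdd(q_0,q_1)=\bdd(q_0,g_{01})$, whence $g'_{01}\in\bdd(g_{01})$. By symmetry these two elements are interbounded.

Now $\gamma_{01}\gamma_{12}=\gamma_{02}$, the three elements have the same type, and $\gamma_{01}\ind\gamma_{12}$. So $\gamma_{01}$ is generic in the stabilizer of this type by Fact \ref{groups}(3). It is interbounded with each of its projections, and they are generic. By Fact \ref{groups}(1) the stabilizer is the required subgroup.\end{proof}

In particular, for an internal type in a stable theory we recover the usual Galois group up to isogeny.

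\section{Rigidity and the canonical base property}

\begin{proposition}\label{local} Let $(G,X)$ be a Galois space. Then $G$ is rigid if and only if $\cb(c/b)\subseteq\bdd(c,\Sigma)$ for all $b\in\bdd(X,\Sigma)$ and all $c$.\end{proposition}
\begin{proof} Suppose $G$ is rigid, and put $c_0=\cb(b/c)$. It is bounded over conjugates of $b$, so $c_0\in\bdd(X,\Sigma)$. By Remark \ref{enlarge} we may assume $b\in\bdd(x)$ for some $x\in X$, which we can take with $x\ind_bc_0$. By the proof of Theorem \ref{corr} there is a locally connected subgroup $S_u\le H$ such that $e=(u,xS_u)$ satisfies $\bdd(e,\Sigma)=\bdd(c_0,\Sigma)$. As $H$ is isomorphic to $G$, it is rigid. Hence $u\in\bdd(Gx)$ and $e\in\bdd(x)$.

Now $x\ind_{Gx}\Sigma$ yields $x\ind_e\Sigma$, and thus $x\ind_ec_0$. So
$$e_0:=\cb(c_0/b)=\cb(c_0/x)\subseteq\bdd(e)\subseteq\bdd(c,\Sigma).$$
From $b\ind_{e_0}c_0$ and $b\ind_{c_0}c$ we get $b\ind_{e_0}c$, whence $\cb(c/b)\subseteq\bdd(c,\Sigma)$.

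Conversely, fix $x\in X$ and consider any $c\in\bdd(X,\Sigma)$. Put $D=(xc)^\Sigma$ and $e=\cb(cD/x)$. By hypothesis $e\subseteq\bdd(c,\Sigma)$. As $c\in\bdd(x,D)$ and $cD\ind_ex$, we also have $c\in\bdd(e,D)$. So $\bdd(c,\Sigma)=\bdd(e,\Sigma)$ with $e\subseteq\bdd(x)$. There are only boundedly many such sets, and $G$ is rigid by Theorem \ref{corr}.\end{proof}

We now let the base set vary. The passage from internal to analysable types is that of \cite[Theorem 2.5]{hpp}, and rests on the following result. Write $\ell_1^\Sigma(b/A)$ for the set of elements of $\bdd(Ab)$ whose type over $A$ is almost $\Sigma$-internal.

\begin{fact}\label{dom}\cite[Theorem 3.6]{pw1} If $\tp(b/A)$ is $\Sigma$-analysable and $c\ind_A\ell_1^\Sigma(b/A)$, then $c\ind_Ab$.\end{fact}

\begin{theorem}\label{strong} Let $\Sigma$ be a family of partial types over $\emptyset$ in a simple theory. The following are equivalent:
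\begin{enumerate}
\item The Galois group of every almost $\Sigma$-internal Lascar strong type, over any parameters, is rigid.
\item Whenever $\tp(b/A)$ is $\Sigma$-analysable, $\cb(c/Ab)\subseteq\bdd(A,c,\Sigma)$ for all $c$.
\end{enumerate}\end{theorem}
\begin{proof} Assume (1), and put $A'=\bdd(Ab)\cap\bdd(A,c,\Sigma)$ and $b_1=\ell_1^\Sigma(b/A')$. The type $\lstp(b_1/A')$ is almost $\Sigma$-internal, so it has a Galois space by Theorem \ref{main}. By Proposition \ref{local} over $A'$,
$$\cb(c/A'b_1)\subseteq\bdd(Ab)\cap\bdd(A',c,\Sigma)=A'.$$
Thus $c\ind_{A'}b_1$, and $c\ind_{A'}b$ by Fact \ref{dom}. Hence $\cb(c/Ab)\subseteq A'$.

Conversely, let $(G,X)$ be a Galois space over $\bdd(A)$. Any $b\in\bdd(A,X,\Sigma)$ lies in $\bdd(A,x,\Sigma)$ for some $x\ind_Ab$. So $\tp(b/A)$ is almost $\Sigma$-internal, and in particular $\Sigma$-analysable. Therefore (2) and Proposition \ref{local} show that $G$ is rigid.\end{proof}

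This answers the question of \cite[Section 2]{pw2}.

\begin{corollary} Let $T$ be simple, and suppose that all Galois groups with respect to families of types of $SU$-rank $1$ over small parameter sets are rigid. Then $T$ has the CBP: if $b=\cb(c/b)$ has finite $SU$-rank, then $\tp(b/c)$ is almost internal to the types of $SU$-rank $1$.\end{corollary}
\begin{proof} We follow \cite[Section 2]{pw2}. Put $E=\bdd(b)\cap\bdd(c)$. By a theorem of Chatzidakis \cite[Theorem 1.16]{zoe}, in the form stated for simple theories in \cite{pw2}, the type $\tp(b/E)$ is analysable in the types of $SU$-rank $1$ non-orthogonal to $E$. So there is $A\supseteq E$ with $A\ind_Ebc$ such that $\tp(b/A)$ is analysable in the family $\Sigma$ of types of $SU$-rank $1$ over $A$. Theorem \ref{strong}, with $A$ named, gives $b\in\bdd(A,c,\Sigma)$, and $A\ind_cb$.\end{proof}

\section{Final remarks}

The group $G$ acts on the realizations of $\pi$ only up to interboundedness, and not by elementary maps. The affine space with a generic predicate shows that the latter cannot be hoped for. What survives is everything that forking can detect. By Lemma \ref{assoc}, the orbits of $G$ on tuples describe all dependence on $\Sigma$, and its stabilizers describe bounded closure over $\Sigma$. For instance, $\pi$ lies in $\bdd(A,\Sigma)$ if and only if $G$ is bounded. Hence in a simple theory without unbounded hyperdefinable groups, every element which is $\Sigma$-analysable over $A$ is already bounded over $A$ and $\Sigma$.

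Since we allow infinite tuples, Theorem \ref{main} applies to a tuple realizing all the almost $\Sigma$-internal Lascar strong types of countable hyperimaginaries over $A$. This gives an absolute Galois group of $\Sigma$ over $A$, which acts on all of these types at once.

Two questions remain. Our group is determined up to isogeny, and depends on the choice of $P$ and of the relation $p\mv kq$. Is there a preferred member of the isogeny class, as there is in a stable theory? And can the groups obtained here be used to bound the number of independent realizations needed to witness non-orthogonality to $\Sigma$ in a supersimple theory of finite rank?

\end{document}
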